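# Upper bounds on the superconducting transition temperature of the Bose one-component plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper bounds on the transition temperature of charged bosons in a neutralizing background, in two and three dimensions. The bounds hold for the full Coulomb interaction, in the canonical ensemble and in the thermodynamic limit. At every density, $T_c$ is at most a universal multiple of $n^{2/d}/m$. At small Wigner-Seitz radius $r_s$, the three-dimensional plasma obeys $T_c/T_c^{(0)}\le 1+0.716\,r_s^{1/3}+O(r_s^{2/3})$, and the two-dimensional one obeys $T_c\le[3\pi+o(1)]\,n/[m\ln(1/r_s)]$. Thus the planar estimate $T_c\approx1.3\,n/m$, supported by simulations at intermediate coupling, must fail at high density. Above these temperatures the one-body density matrix decays exponentially and the superfluid stiffness vanishes.

*Introduction.*—When electrons bind into compact pairs, finding the superconducting transition temperature $T_c$ becomes a problem about interacting bosons. For bosons of mass $m$ and density $n$ in $d$ dimensions, the usual answer is ($\hbar=k_B=1$)

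$$T_c\approx C_d\,n^{2/d}/m,\qquad C_3=3.31,\quad C_2\approx1.3. \tag{1}$$

In three dimensions (3D) this is the ideal-gas value $T_c^{(0)}=(2\pi/m)[n/\zeta(3/2)]^{2/3}$. In two dimensions (2D) we use the reference temperature $T^{(0)}=n/m$.

Pairs carry a charge, here denoted by $e$, and their long-range repulsion is a central concern in theories of bipolaron superconductivity [1]. Its strength is measured by $r_s$. With $a_B=1/(me^2)$, one has $(r_sa_B)^{-1}=(4\pi n/3)^{1/3}$ in 3D and $(\pi n)^{1/2}$ in 2D. Zhang, Capogrosso-Sansone, Boninsegni, Prokof'ev, and Svistunov [2] simulated this Bose one-component plasma (OCP) up to $r_s\approx50$. They found Eq. (1) to be a good guide, and saw a moderate decrease of $T_c/T^{(0)}$ at small $r_s$ in 2D. Their results rest on finite-size extrapolation and cover a finite window of couplings. For the dense 3D plasma, approximate many-body theories predict a shift of order $r_s^{1/3}$ [3].

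Rigorous results on $T_c$ have concerned short-range repulsion. Seiringer and Ueltschi [4] bounded it from above in 2D and 3D, and Nam, Nguyen, Stuhl, and Suhov [5] recently sharpened the 3D bound. A recent preprint proves condensation of dilute hard spheres at positive temperature [6]. For the OCP, Seiringer [7] obtained the high-density free energy above $T_c^{(0)}$, which does not by itself exclude a small condensate. In 2D, assuming the universal jump of the stiffness gives $T_c\le\pi n/2m$ [8]. We know of no published proof of a normal phase in the Bose OCP.

The method of Refs. [4,5] discards the interaction of a worldline with the other particles, which is allowed because it is nonnegative. With a neutralizing background this interaction has no definite sign. In this Letter we give two ways around that obstacle.

We call the plasma *normal* if long permutation cycles and long open paths are exponentially rare, uniformly in the volume. The precise definition is Eq. (9), and it excludes both condensation and superfluidity. Let $\beta=1/T$, $\lambda=(2\pi\beta/m)^{1/2}$, and

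$$\kappa=\frac{\lambda}{(d-1)a_B},\qquad \delta=\beta e^2\times\begin{cases}\tfrac32n^{1/3},&d=3,\\ (2\pi n)^{1/2},&d=2.\end{cases} \tag{2}$$

**Theorem.** *For $d=2,3$ and any charge, mass, and density, the Bose OCP is normal if*

$$n\lambda^d<\sum_{j\ge1}j^{-d/2}\exp\!\big(-\delta j-\kappa j^{3/2}\big). \tag{3}$$

*It is also normal if*

$$T\ge10^5\,n^{2/d}/m. \tag{4}$$

Condition (3) is the ideal-gas criterion with a Coulomb penalty on long cycles. Once it holds, it holds at all higher temperatures. For sufficiently small $r_s$ it gives

$$\frac{T_c}{T_c^{(0)}}\le1+0.716\,r_s^{1/3}+O(r_s^{2/3})\qquad(d=3), \tag{5}$$

$$\frac{T_c}{T^{(0)}}\le\frac{3\pi}{\ln(1/r_s)-\frac12\ln\ln(1/r_s)-1}\qquad(d=2). \tag{6}$$

The constant in (4) is crude, but it does not depend on $r_s$. The bound therefore extends through the regime of Wigner crystallization, with no assumption about the structure of the state.

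*The model.*—We place $N=nV$ bosons on a torus of volume $V=L^d$, with the Ewald interaction:

$$H=\sum_i\frac{p_i^2}{2m}+\sum_{i<j}v(x_i-x_j),\qquad v(x)=\frac gV\sum_{q\ne0}\frac{\mathrm e^{iq\cdot x}}{|q|^{d-1}},$$

where $g=2\pi(d-1)e^2$. In both dimensions $v$ is the periodic version of $e^2/|x|$. It has zero mean, and $v\ge-\mathrm{const}\cdot e^2/L$ by scaling. Throughout, $L\to\infty$ at fixed $e,m,n,T$, and constants $C$ do not depend on $L$.

Let $\Lambda=(-\Delta)^{(d-1)/2}$ and $S_t=\mathrm e^{-t\Lambda}$. We identify convolution operators with their kernels. Then $S_t$ is a probability density: the periodized heat kernel in 3D, and the periodized Poisson kernel $t/[2\pi(x^2+t^2)^{3/2}]$ in 2D. From $v=g\int_0^\infty(S_t-1/V)\,dt$ we get

$$v-S_tv=u_t-\frac{gt}{V},\qquad u_t:=g\int_0^tS_{t'}\,dt'\ \ge\ \max\Big(0,\frac{e^2}{|x|}-\bar v_t\Big). \tag{7}$$

Here $|x|$ is the torus distance, and $\bar v_t=\lim_{L\to\infty}(S_tv)(0)$ equals $e^2/\sqrt{\pi t}$ in 3D and $e^2/t$ in 2D. The inequality follows by keeping one periodic image and noting that the free-space kernels peak at the origin.

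Given $k$ frozen paths $y=(y_1,\dots,y_k)$ on $[0,\beta]$, let $Z[y]$ be the path-integral partition function of the other $N-k$ bosons. Its action includes all pair interactions, also those among the frozen paths. Let $Z_M$ be the ordinary partition function of $M$ bosons. A path $\omega$ of duration $k\beta$ in $\mathbb R^d$ defines $k$ strands $y_j(\tau)=\omega((j-1)\beta+\tau)$ modulo $L$. Set

$$\gamma_k(r)=\frac1{Z_N}\int\mu^{k\beta}_{0,r}(d\omega)\,Z[\omega],\qquad r\in\mathbb R^d, \tag{8}$$

where $\mu^{k\beta}_{0,r}$ is the Wiener measure on paths from $0$ to $r$, of total mass $(k\lambda^2)^{-d/2}\mathrm e^{-\pi r^2/k\lambda^2}$. By the standard cycle decomposition, the one-body density matrix is $\sum_k\sum_{w\in\mathbb Z^d}\gamma_k(r+Lw)$. The mean number of $k$-cycles with winding vector $w$ is $V\gamma_k(Lw)/k$.

The plasma is *normal* if there are $C,\eta>0$ such that, for all large $L$, all $k\le N$, and all $r$,

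$$\gamma_k(r)\le C\exp\Big(-\eta k-\frac{\pi r^2}{2k\lambda^2}\Big). \tag{9}$$

In that case $\sum_k\gamma_k(r)\le C\mathrm e^{-\sqrt{\pi\eta}\,|r|/\lambda}$, so the density matrix decays exponentially. Since there are at most $N$ cycles, the total winding number satisfies

$$\langle|W|^2\rangle\le NV\sum_{k,w}|w|^2\gamma_k(Lw)/k,$$

which is exponentially small in $L$. The same is then true of the stiffness $T\langle|W|^2\rangle/(dL^{d-2})$ [9]. Our bounds therefore apply whether $T_c$ is defined by the condensate or, as in Ref. [2], by the stiffness.

*First protocol: a maximum principle for the potential.*—We show that no arrangement of external like charges can make the mean electrostatic potential too low anywhere. A long worldline then pays a price proportional to its length.

Write $\alpha=\beta e^2/\lambda=\lambda/(2\pi a_B)$. Let $\sigma_j$ be the mean Coulomb action among the strands of a free Brownian loop of duration $j\beta$ in $\mathbb R^d$. Two strands $l$ periods apart have a Gaussian separation, with variance $\lambda^2l(j-l)/(2\pi j)$ per component. Summing over pairs gives

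$$\sigma_j=\Big(\frac\pi2\Big)^{3-d}\alpha j^{3/2}\sum_{l=1}^{j-1}\frac1{\sqrt{l(j-l)}}<\kappa j^{3/2}, \tag{10}$$

since the sum is less than $\pi$ by convexity. Define also

$$B_j(s)=\exp\frac{sj\lambda^2}{16\pi}\quad(d=3),\qquad B_j(s)=2\exp\Big(s\lambda\sqrt{\tfrac{j}{8\pi}}\Big)\quad(d=2).$$

**Lemma 1.** *The plasma is normal if there are $s>0$ and finitely many numbers $c_j\ge0$ such that*

$$\text{(a) }c_j<\frac{\mathrm e^{-\sigma_j-j\delta}}{\lambda^dj^{d/2}},\qquad\text{(b) }n_1:=\sum_jc_j>n,\qquad\text{(c) }\beta g\sum_jjc_jB_j(s)\le s.$$

*Proof. Step 1: from a worldline to static charges.* Let $\nu\ge0$ be a smooth density with integral $|\nu|$. Denote by $Z_M[\nu]$ the partition function of $M$ bosons with the additional energy $\sum_i(v\nu)(x_i)+\frac12(\nu,v\nu)$.

Following the smearing argument of Onsager and of Lieb and Narnhofer [10], replace the frozen charges by $\nu_\tau=\sum_jS_t(\cdot-y_j(\tau))$. By (7), this raises the energy of a frozen–mobile pair by at most $gt/V$, and that of a frozen pair by at most $2gt/V$. It also adds $k$ self-energies. The total increase is at most $k\epsilon_L$, where

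$$\epsilon_L=gtn+\tfrac12(S_{2t}v)(0).$$

Choose $t$ to minimize $gtn+\bar v_{2t}/2$. Then $\beta\epsilon_L\to\delta$.

Now approximate $\nu_\tau$ by densities that are constant on each of $P$ time slices. Hölder's inequality for traces gives

$$\Big|\mathrm{Tr}\prod_{i=1}^P\mathrm e^{-\beta H_i/P}\Big|\le\prod_{i=1}^P\big(\mathrm{Tr}\,\mathrm e^{-\beta H_i}\big)^{1/P}.$$

The smeared potentials are bounded and continuous in $\tau$, so we may let $P\to\infty$:

$$Z[y]\le\mathrm e^{\beta\epsilon_Lk}\sup_{\nu\ge0,\ |\nu|=k}Z_{N-k}[\nu]. \tag{11}$$

*Step 2: letting the particle number fluctuate.* For $b>0$ independent of $L$, put

$$\Xi[\nu]=\sum_{M\ge0}\mathrm e^{-\beta b(M+|\nu|-N)^2/2}Z_M[\nu].$$

If $|\nu|=k$, then $Z_{N-k}[\nu]\le\Xi[\nu]$. We claim that, for large $L$,

$$\Xi[0]\le CZ_N. \tag{12}$$

First let $M<N$. Keep only the configurations of $M+1$ particles in which the last particle forms a 1-cycle, and apply Jensen's inequality to the position of that loop. Since $v$ has zero mean, $(M+1)Z_{M+1}\ge V\lambda^{-d}Z_M$. Hence $Z_M\le(n\lambda^d)^{N-M}Z_N$.

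Next let $M>N$. Use the $N$-particle reduction of the $M$-particle Gibbs state as a trial state. Its kinetic and potential energies are the fractions $N/M$ and $N(N-1)/[M(M-1)]$ of the original ones. Its entropy is at least the fraction $N/M$, because strong subadditivity [11] makes the entropy of the $l$-particle reduction concave in $l$. Writing $\mathcal F_M=-T\ln Z_M$, and $U_M$ for the mean potential energy, we obtain

$$\mathcal F_M-\mathcal F_N\ge(M-N)\Big(\frac{\mathcal F_N}{N}+\frac{U_M}{M-1}\Big).$$

Smearing all $M$ charges and using $(\nu,v\nu)\ge0$ bounds the potential energy below by $-CM(1+M/V)$. Comparison with the ideal gas then gives $\mathcal F_N\ge-CN$.

In both cases,

$$Z_M/Z_N\le\exp\big[C|M-N|+C(M-N)^2/V\big].$$

For large $L$ this proves (12), and also the convergence of every $\Xi[\nu]$.

*Step 3: a Poisson–Boltzmann inequality.* Let $\rho$ be the mean boson density in the ensemble $\Xi[\nu]$. Define

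$$\bar n=\frac{|\rho|+|\nu|}{V},\qquad f_\nu=\beta\big[v(\rho+\nu)+bV(\bar n-n)\big].$$

Thus $f_\nu$ is the mean potential in units of $T$. It is integrable and bounded below, and

$$\Lambda f_\nu=\beta g(\rho+\nu-\bar n),\qquad\frac{d}{dz}\ln\Xi[z\nu]=-(\nu,f_{z\nu}). \tag{13}$$

Singling out the cycle through $x$ and discarding winding loops gives

$$\rho(x)\ge\sum_j\int\mu^{j\beta}_{x,x}(d\omega)\,\big\langle\mathrm e^{-\mathcal A(\omega)}\big\rangle,$$

where $\mathcal A(\omega)$ is the change of action when $\omega$ is added. The charges $\nu$ are static, so the mean density equals $\rho$ at every imaginary time. Hence $\langle\mathcal A(\omega)\rangle$ is the sum of the loop's own Coulomb action, $\beta bj^2/2$, and $\beta^{-1}\int_0^{j\beta}f_\nu(\omega(\tau))\,d\tau$. Jensen's inequality, applied to the ensemble and to the loop, yields

$$\rho\ge\sum_j\frac{\exp\big(-\sigma_j^L-\beta bj^2/2-jK_jf_\nu\big)}{\lambda^dj^{d/2}}. \tag{14}$$

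Here $\sigma_j^L\to\sigma_j$ as $L\to\infty$, by convergence of the Fourier sums to integrals. The probability kernel $K_j$ is the average, over $0<z<1$, of centered Gaussians with variance $j\lambda^2z(1-z)/2\pi\le j\lambda^2/8\pi$ per component.

Condition (a) is strict and involves finitely many $j$. We can therefore fix $f_*>\delta$ and $b>0$ so that, for all large $L$,

$$c_j\le\lambda^{-d}j^{-d/2}\exp\big(-\sigma_j^L-\beta bj^2/2-jf_*\big). \tag{15}$$

*Step 4: the maximum principle.* We claim that $f_\nu\ge f_*$ almost everywhere, for every $\nu\ge0$, once $L$ exceeds a threshold independent of $\nu$.

If $\bar n\ge n_1$, then $f_\nu\ge\beta V\bar n\,[\,b(1-n/n_1)-\mathrm{const}\cdot e^2/L\,]$, which diverges with $L$.

Now let $\bar n<n_1$, and suppose that $f_0=\operatorname{ess\,inf}f_\nu<f_*$. Put $\psi=f_\nu-f_0\ge0$. Equations (14) and (15), with $\mathrm e^{-z}\ge1-z$, give $\rho\ge n_1-\sum_jjc_jK_j\psi$. By (13),

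$$\Lambda\psi\ge\beta g(n_1-\bar n)-\beta g\sum_jjc_jK_j\psi. \tag{16}$$

The operator $G=(\Lambda+s)^{-1}=\int_0^\infty\mathrm e^{-st}S_t\,dt$ preserves positivity. Shifting the integration variable shows that $GS_t\psi\le\mathrm e^{st}G\psi$.

In 3D, a Gaussian of variance $\sigma^2$ is $S_{\sigma^2/2}$. In 2D it is at most $2S_\sigma$. Indeed, the ratio of the free-space kernels is $(1+z)^{3/2}\mathrm e^{-z/2}\le3^{3/2}/\mathrm e<2$, with $z=x^2/\sigma^2$. In both dimensions, therefore, $GK_j\psi\le B_j(s)G\psi$.

Add $s\psi$ to both sides of (16) and apply $G$. By (c),

$$\psi\ge\frac{\beta g(n_1-\bar n)}{s}+\Big[s-\beta g\sum_jjc_jB_j(s)\Big]G\psi\ge\frac{\beta g(n_1-\bar n)}{s}>0.$$

This contradicts $\operatorname{ess\,inf}\psi=0$ and proves the claim.

Integrating the second identity in (13) over $0\le z\le1$ now gives $\Xi[\nu]\le\mathrm e^{-f_*|\nu|}\Xi[0]$. With (11) and (12),

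$$Z[y]/Z_N\le C\,\mathrm e^{-(f_*-\beta\epsilon_L)k}$$

for every set of $k$ paths. Since $\beta\epsilon_L\to\delta<f_*$, substitution in (8) proves (9). ∎

*Proof of criterion (3).* Take $c_j=\lambda^{-d}j^{-d/2}\mathrm e^{-\delta j-\kappa j^{3/2}}$ for $j\le J$, with $J$ large enough for (b). Condition (a) follows from (10). To check (c), put $z=\kappa^{2/3}j$ and bound decreasing sums by integrals.

In 3D, $\beta g=4\kappa\lambda$. Choose $s=16\pi\kappa^{2/3}/\lambda^2$, so that $B_j=\mathrm e^z$. Since $z\le\frac12z^{3/2}+\frac{16}{27}$, the left side of (c) is at most

$$\frac{4\kappa^{2/3}}{\lambda^2}\,\mathrm e^{16/27}\int_0^\infty\frac{\mathrm e^{-z^{3/2}/2}}{\sqrt z}\,dz<\frac{17\kappa^{2/3}}{\lambda^2}<s.$$

In 2D, $\beta g=\kappa\lambda$. Choose $s=\sqrt{8\pi}\,\kappa^{1/3}/\lambda$, so that $B_j=2\mathrm e^{\sqrt z}$. Since $\sqrt z\le\frac12z^{3/2}+0.545$, the left side is at most

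$$\frac{2\kappa^{1/3}}{\lambda}\,\mathrm e^{0.545}\,2^{2/3}\,\Gamma(5/3)<\frac{4.95\,\kappa^{1/3}}{\lambda}<s.\qquad∎$$

*Proof of (5) and (6).* In 3D, use $\mathrm e^{-\delta j}\ge1-\delta j$ and compare sums with integrals once more. The right side of (3) is at least

$$\zeta(3/2)-\int_0^\infty\frac{1-\mathrm e^{-\kappa z^{3/2}}}{z^{3/2}}\,dz-\delta\int_0^\infty\frac{\mathrm e^{-\kappa z^{3/2}}}{z^{1/2}}\,dz=\zeta(3/2)-2\Gamma(\tfrac23)\kappa^{1/3}-\tfrac23\Gamma(\tfrac13)\,\delta\kappa^{-1/3}.$$

Both corrections decrease with $T$. At $T_c^{(0)}$ one has $\kappa=[\pi\zeta(3/2)/6]^{1/3}r_s\approx1.110\,r_s$ and $\delta\approx0.730\,r_s$. The plasma is therefore normal whenever

$$\big(T_c^{(0)}/T\big)^{3/2}\le1-1.074\,r_s^{1/3}-0.49\,r_s^{2/3},$$

which implies (5).

In 2D, let $\theta=T/T^{(0)}$. Then $n\lambda^2=2\pi/\theta$, $\kappa=\pi r_s\sqrt{2/\theta}$, and $\delta=\kappa/\sqrt\theta$. The right side of (3) is at least

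$$\int_1^\infty\frac{\mathrm e^{-\kappa z^{3/2}}}{z}\,dz-\delta\int_0^\infty\mathrm e^{-\kappa z^{3/2}}dz\ \ge\ \frac23\Big(\ln\frac1\kappa-\gamma_E\Big)-\frac{\kappa^{1/3}}{\sqrt\theta}, \tag{17}$$

where $\gamma_E$ is Euler's constant. Put $\ell=\ln(1/r_s)$ and choose $3\pi/\theta=\ell-\frac12\ln\ell-1$. As $r_s\to0$, the last expression in (17) exceeds $2\pi/\theta$ by $\frac23[1-\gamma_E+\frac12\ln(3/2\pi)]+o(1)$. The bracket is larger than $0.05$, which proves (6). ∎

*Second protocol: chains of unpermuted particles.*—The threshold given by (3), in units of $n^{2/d}/m$, grows without limit as $r_s\to\infty$. At strong coupling we instead compare a $k$-cycle with a chain of $k$ nearby 1-cycles, and then show that repulsion makes such chains rare.

For paths on $[0,\beta]$, define a metric by $D(y,y')^2=\beta^{-1}\int_0^\beta|y(\tau)-y'(\tau)|^2d\tau$, and let

$$\Phi(y)=\lambda^{-2}\sum_{j=1}^{k-1}D(y_j,y_{j+1})^2.$$

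Let $Q_k$ be the equilibrium mean of $\sum\mathrm e^{-\Phi(y)}$, the sum running over ordered $k$-tuples of distinct 1-cycles. With $\mu_1$ the Wiener measure on closed torus paths of duration $\beta$,

$$Z_NQ_k=\int\prod_{j=1}^k\mu_1(dy_j)\,\mathrm e^{-\Phi(y)}Z[y]=\mathrm{Tr}_k\,\mathrm e^{-\beta(H+\hat\Phi)}. \tag{18}$$

Here $\hat\Phi=(\beta\lambda^2)^{-1}\sum_{j<k}|x_j-x_{j+1}|^2$, and $\mathrm{Tr}_k$ runs over states symmetric in the last $N-k$ coordinates.

**Lemma 2.** *At any temperature and coupling,* $\gamma_k(r)\le5^{k-1}\mathrm e^{-\pi r^2/2k\lambda^2}\,Q_k/V$.

*Proof.* We use exponential weights, in the spirit of Davies's heat-kernel method [12]. We first show that, for any piecewise constant $h:[0,k\beta]\to\mathbb R^d$,

$$V\int\mu^{k\beta}_{0,r}(d\omega)\,\exp\Big(\int h\cdot d\omega-\frac1{2m}\int h^2d\tau\Big)\,\mathrm e^{-\Phi(\omega)}Z[\omega]\le Z_NQ_k. \tag{19}$$

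The exponential gives the path a drift $h/m$. Add to the left side the nonnegative terms with endpoints $r+Lw$, $w\ne0$, and discretize time into $P$ slices. The result is the trace $\mathrm{Tr}_k$ of a product of $P$ copies of the symmetric Trotter factor $A\ge0$ of $H+\hat\Phi$, interspersed with unitary operators. These are the translations produced by the drift, a cyclic permutation of the first $k$ coordinates, and a translation of one of them by $r$.

Hölder's inequality bounds this trace by $\mathrm{Tr}_kA^P$, which tends to (18). The limit $P\to\infty$ is taken with $v$ truncated from above, and the truncation is then removed by monotone convergence. This proves (19).

Torus distances do not exceed Euclidean ones, so Jensen's inequality gives

$$1\le\frac{\mathrm e^{-\Phi(\omega)}}{\beta}\int_0^\beta d\tau\,\exp\Big(\lambda^{-2}\sum_{j=1}^{k-1}\big|\omega(j\beta+\tau)-\omega((j-1)\beta+\tau)\big|^2\Big).$$

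Insert this in (8). Linearize each square using $\mathrm e^{x^2/\lambda^2}=\mathbb E\,\mathrm e^{a_j\cdot x}$, where the $a_j$ are independent Gaussian vectors with variance $2/\lambda^2$ per component. Insert also $1=\exp(-a_0\cdot r+\int a_0\cdot d\omega)$, with $a_0=mr/(2k\beta)$.

The $k-1$ increments occupy disjoint time intervals of length $\beta$. The resulting $h$ therefore satisfies

$$\frac1{2m}\int h^2d\tau\le\frac\beta m\Big(ka_0^2+\sum_{j=1}^{k-1}a_j^2\Big).$$

Now apply (19). The lemma follows from $\mathbb E\,\mathrm e^{\beta a_j^2/m}=(1-2/\pi)^{-d/2}<5$ and $-a_0\cdot r+k\beta a_0^2/m=-\pi r^2/(2k\lambda^2)$. ∎

**Lemma 3.** *If $\chi:=n^{1/d}\lambda\le0.008$ and $\alpha\ge100$, then $Q_k\le N\,10^{-(k-1)}$ for all large $L$ and all $k\le N$.*

*Proof.* Freeze $k<N$ closed paths $y$. For any reference path $\xi$, define

$$F(\xi)=\Big\langle\sum_\omega\mathrm e^{-D(\omega,\xi)^2/\lambda^2}\Big\rangle_y=\frac1{Z[y]}\int\mu_1(d\omega)\,\mathrm e^{-D(\omega,\xi)^2/\lambda^2}Z[y,\omega],$$

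where the sum runs over the 1-cycles of the remaining bosons. Since $Q_1\le N$, Eq. (18) reduces the lemma to the bound $F(y_k)\le1/10$.

Choose $t$ to minimize $2gtn+\bar v_t$. The minimum is $\frac32(16n)^{1/3}e^2$ in 3D and $4\sqrt{\pi n}\,e^2$ in 2D, and both are below $7.1\,e^2n^{1/d}$. Put

$$E=gtn+3T,\qquad r_1=\frac{e^2}{2E+\bar v_t}.$$

Then $\lambda/r_1\le7.1\chi+6/\alpha<1/8$. Call a 1-cycle $\omega$ *crowded* if

$$\frac1\beta\int_0^\beta\sum_iu_t\big(\omega(\tau)-x_i(\tau)\big)\,d\tau>E,$$

where $i$ runs over all $N-1$ other particles, frozen or not.

*Crowded loops.* We apply to a whole loop the isotropic averaging developed for classical Coulomb gases by Leblé and Thoma [13], which is related to an earlier argument of Lieb. Translate $\omega$ rigidly by a random vector $z$ with density $S_t$. If $\omega$ is crowded, (7) shows that the mean change of the total action $\mathcal A$ is below $-\beta(E-gtn)=-3$. By Jensen's inequality,

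$$\mathrm e^{-\mathcal A(\omega)}\le\mathrm e^{-3}\int S_t(z)\,\mathrm e^{-\mathcal A(\omega+z)}\,dz.$$

The measure $\mu_1$ is translation invariant. Crowded loops therefore contribute to $F(\xi)$ at most

$$\mathrm e^{-3}\int S_t(z)F(\xi+z)\,dz\le\mathrm e^{-3}F^*,\qquad F^*:=\sup_\xi F(\xi)\le N. \tag{20}$$

*Uncrowded loops.* By (7), a particle within distance $r_1$ contributes $u_t\ge2E$. An uncrowded loop thus has no such neighbor for at least half of the time. Its distance $D$ from any other 1-cycle or frozen path is then at least $2R_0$, where $R_0=r_1/\sqrt8$. Consequently, at most one uncrowded loop has $D(\omega,\xi)<R_0$, and none does if $\xi=y_k$.

A loop with $D(\omega,\xi)\le R$ lies within $2R$ of $\xi(\tau)$ for at least three quarters of the time. If it is uncrowded, it is both that close and without neighbors for at least a quarter of the time. At any instant, packing balls of radius $r_1/2$ allows at most $(1+4R/r_1)^d$ such particles. Hence at most $4(1+4R/r_1)^3$ uncrowded loops have $D(\omega,\xi)\le R$.

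For $z=R^2/R_0^2\ge1$, this number is at most $57z^{3/2}\le57\,\mathrm e^{3(z-1)/2}$. Put $p=R_0^2/\lambda^2\ge8$. The uncrowded loops with $D(\omega,\xi)\ge R_0$ then contribute at most

$$57\int_1^\infty\mathrm e^{3(z-1)/2}\,p\,\mathrm e^{-pz}\,dz=\frac{57\,p\,\mathrm e^{-p}}{p-3/2}<0.024.$$

Combining these estimates with (20) gives $F^*\le1.024+\mathrm e^{-3}F^*$. Therefore

$$F(y_k)\le0.024+\mathrm e^{-3}F^*\le0.024+\frac{1.024}{\mathrm e^3-1}<\frac1{10}.\qquad∎$$

*Proof of criterion (4).* This condition implies $\chi\le0.008$. If $\alpha\ge100$, Lemmas 2 and 3 give

$$\gamma_k(r)\le n\,2^{-(k-1)}\,\mathrm e^{-\pi r^2/2k\lambda^2},$$

which is (9).

If $\alpha<100$, apply Lemma 1 with the single coefficient $c_1=2n$. Condition (b) is immediate. Condition (a) reads $2\chi^d<\mathrm e^{-\delta}$, and it holds because $\delta\le\sqrt{2\pi}\,\alpha\chi<2.01$. For (c), choose $s=16\pi/\lambda^2$ in 3D and $s=\sqrt{8\pi}/\lambda$ in 2D. The condition becomes $\alpha\chi^3\le2/\mathrm e$ and $\alpha\chi^2\le1/(\mathrm e\sqrt{8\pi})$, respectively. Both follow from $\alpha\chi^2<0.0064$. ∎

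*Conclusions.*—The continuum Bose OCP has a normal phase at every density, in 2D and 3D. Coulomb repulsion of any strength cannot raise $T_c$ above the estimate (1) by more than a universal factor. At high density, any enhancement in 3D vanishes at least as fast as $r_s^{1/3}$. In 2D, $T_c/T^{(0)}$ tends to zero, so the decrease seen at small $r_s$ in Ref. [2] does not level off at a positive value. Our bound falls slowly: Eq. (17) gives $T_c\le1.05\,T^{(0)}$ at $r_s=10^{-5}$. It is thus consistent with the simulations, which remain far more precise within their range.

We expect the exponent $1/3$ in (5) and the coefficient $3\pi$ in (6) to be exact. The sum in (3) is cut off at cycles of spatial size $\sim(\lambda^2a_B)^{1/3}$, which is the only interaction length in the classical-field description of the transition. This scaling argument is heuristic. We have not proved matching lower bounds or determined the sign of the 3D shift, and we have not treated the lattice model of Ref. [2].
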